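\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\begin{document}
\title[Predator-prey systems with density-dependent motion]{Global boundedness of predator-prey systems with density-dependent motion in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf Abstract}: We study a predator-prey system in which the motility $d(v)$ and the prey-taxis coefficient $\chi(v)$ of the predator are arbitrary functions of the prey density $v$. In every dimension, we prove that classical solutions are global and uniformly bounded once the prey diffusivity exceeds a threshold. The threshold depends on the initial data only through $\|v_0\|_{L^\infty}$. Neither quadratic mortality nor any relation between $d$, $\chi$ and the functional response is needed. For arbitrary diffusivity, we remove the structural hypothesis from the planar theorem of Jin and Wang, and extend both of their cases to all dimensions. The proof replaces the entropy inequality by a count of the space-time scales at which predation is strong.
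\end{quote}

\section{Introduction}
Predators tend to slow down where prey is abundant and to move towards it. Kareiva and Odell \cite{KO} described this behavior by a diffusion coefficient and a taxis coefficient that both depend on the prey density. With the usual population kinetics, their model reads
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot(d(v)\nabla u)-\nabla\cdot(u\chi(v)\nabla v)+\gamma uF(v)-\theta u-\alpha u^2,&x\in\Omega,\ t>0,\\
v_t=D\Delta v-uF(v)+f(v),&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\ v(x,0)=v_0(x),&x\in\Omega.
\end{cases}
\end{equation}
Here $u$ and $v$ are the densities of predator and prey, $D,\gamma,\theta>0$, $\alpha\ge0$, and $\Omega\subset\mathbb R^n$ is a smooth bounded domain.

Jin and Wang \cite[Theorem 1.1]{JW} proved global boundedness when $n=2$ and either $\alpha>0$ or $\chi=-d'$. They also assumed $d'\le0\le\chi$ and $F'>0$. We work under the following weaker hypotheses.
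\begin{itemize}
\item[(H1)] $d,\chi\in C^2([0,\infty))$ and $d>0$.
\item[(H2)] $F\in C^1([0,\infty))$, $F(0)=0$, $F>0$ on $(0,\infty)$, and $\liminf_{v\to0}F(v)/v^k>0$ for some $k\ge1$.
\item[(H3)] $f\in C^1([0,\infty))$, $f(0)=0$, and $f\le0$ on $[K,\infty)$ for some $K>0$.
\end{itemize}
Throughout, $0\le u_0,v_0\in W^{1,p_0}(\Omega)$ with $p_0>\max\{n,2\}$, neither function vanishes identically, and $K_0:=\max\{\|v_0\|_{L^\infty},K\}$.

\begin{theorem}[Global boundedness for general coefficients]\label{T1}
Let $n\ge1$ and let (H1)--(H3) hold. There is $D_0>0$, depending only on $\Omega,K_0,d,\chi,F$, with the following property. For all $D\ge D_0$ and $\alpha\ge0$, problem \eqref{sys} has a unique global classical solution. It satisfies $0\le v\le K_0$ and
\begin{equation}\label{bd}
\sup_{t>0}\|u(\cdot,t)\|_{L^\infty}+\sup_{t\ge1}\|v(\cdot,t)\|_{W^{1,\infty}}<\infty .
\end{equation}
\end{theorem}

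\begin{theorem}[Global boundedness for every diffusivity]\label{T2}
Let $n\ge1$ and let (H1)--(H3) hold. The conclusion of Theorem \ref{T1} holds for every $D>0$ in each of the following cases:
\begin{itemize}
\item[(a)] $n\le2$;
\item[(b)] $\alpha>0$;
\item[(c)] $\chi=-d'$;
\item[(d)] $\chi$ is a positive constant, $F\in C^2([0,\infty))$, and $F''\le0<F'$.
\end{itemize}
\end{theorem}

Theorem \ref{T1} is the main result. We compare both theorems with earlier work.
\begin{itemize}
\item Theorem \ref{T2}(a) removes the alternative ``$\alpha>0$ or $\chi=-d'$'' from \cite{JW}. Parts (b) and (c) extend its two cases to all dimensions. For $n=2$ and constant $d$, part (d) is in \cite{JW17}.
\item For $n\ge3$, the classical results on related systems need weak taxis or a small signal \cite{Tao,WSW}, or strong damping \cite{LW}. Shi, Wang and Yang \cite{SWY} recently proved global existence for large data in all dimensions when $d=\chi=D=1$, $F(v)=v$ and there are no kinetic terms. Their proof rests on an entropy inequality, and no such inequality is known for general $\chi$ and $F$. Theorem \ref{T1} needs none.
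\item Ahn, Kang and Lee \cite{AKL} recently treated general $\chi$ and $F$ for $n=2$, with constant $d$, without kinetics, and with a fluid. Their argument uses that the total mass is scale invariant in the plane. Theorem \ref{T1} gives a result of this generality for $n\ge3$, where the mass is supercritical. For $\chi=-d'$ without kinetics, classical solutions were constructed in \cite{LiW} for $n\le2$.
\end{itemize}
One would like to have \eqref{bd} under (H1)--(H3) alone, and we do not prove this. The case $n\ge3$, $\alpha=0$, $D<D_0$ remains open outside (c) and (d). There we obtain only the criterion in Proposition \ref{crit}. We have not computed $D_0$.

The proof runs as follows. Predators can stay concentrated only where the prey gradient is large, and hence only near strong predation. Across scales with weak predation they disperse almost freely. Since $v$ is bounded, the past of any point contains boundedly many scales of strong predation. Fast prey diffusion limits how many sites of strong predation can be active at once. In Section 3 we combine these facts to obtain an almost $L^2$ estimate of $uF(v)$ that is linear in the local mass. In Section 4 we deduce boundedness from it.

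Several tools are borrowed. The splitting of $v$ into a caloric part and a potential appears in \cite{SWY,AKL}, the boundedness of the backward potential in \cite{SWY}, and a backward adjoint comparison in \cite{AKL}. Functionals $\int u^p\varphi(v)$ are used in \cite{Tao} and, with $p<1$, in \cite{LaW}. For (c) we use a comparison argument in the spirit of \cite{FJ}, and for (d) an identity from \cite{Win}.

\section{Local existence and preliminaries}
\begin{lemma}[Local existence]\label{loc}
Problem \eqref{sys} has a unique classical solution on a maximal interval $[0,T_{\max})$. It satisfies $u>0$ and $0<v\le K_0$ for $t>0$, and $\sup_t\|u\|_{L^1}<\infty$. If $u$ is bounded, then $T_{\max}=\infty$.
\end{lemma}
\begin{proof}
Existence and the continuation criterion follow from Amann's theory of triangular systems \cite{Am}, as in \cite[Lemma 2.1]{JW}. The dimension and the signs of $\chi$ and $d'$ play no role there. The pointwise bounds follow from the maximum principle. Finally, $y=\int_\Omega(u+\gamma v)$ satisfies $y'+\theta y\le C$.
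\end{proof}

\subsection{Rescaling and notation}
Put $t_*=\min\{1,T_{\max}/2\}$, and let $L_*\ge64$ be a number to be fixed in Lemma \ref{decay}. For $x_0\in\bar\Omega$, $t_0\in[t_*,T_{\max})$ and dyadic $R\le R_0$, consider
\[
D^{-1}R^2u(x_0+Ry,t_0+R^2t),\qquad v(x_0+Ry,t_0+R^2t)\qquad(t\le0)
\]
on $(\Omega-x_0)/R$. We call these $u$, $v$ and $\Omega$ again, unless we refer to the original variables. With
\[
\mu:=uF(v),\qquad \sigma:=\mu+|\nabla v|^2,
\]
they satisfy
\begin{equation}\label{res}
\begin{aligned}
u_t&=\nabla\cdot(d(v)\nabla u-u\chi(v)\nabla v)+bu-\alpha Du^2,\\
D^{-1}v_t&=\Delta v-\mu+\tilde f(v),
\end{aligned}
\end{equation}
where $b=R^2(\gamma F(v)-\theta)$ and $\tilde f=R^2f/D$. We extend $\mu$ and $\sigma$ by zero to $t>0$, and write $\mu(E)=\iint_E\mu$.

The set $B_r(y)$ is the part of $\Omega$ in the ball of radius $r$ about $y\in\bar\Omega$ for the maximum norm. For $z=(y,s)$ put
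\[
Z_r(z)=\big(B_r(y)\times(s-r^2,s+r^2)\big)\cap\{t<0\},\qquad B_r=B_r(0),\qquad Z_r=Z_r(0,0).
\]
The letter $m$ denotes any number with
\[
m\ge\sup_{-256\le t\le0}\int_{B_{16}}u(\cdot,t).
\]
A \emph{scale} is a power of $2$. A constant is \emph{structural} if it depends only on $\Omega,K_0,d,\chi,F$ and $\max\{1,1/D\}$. Thus structural constants are uniform for $D\ge1$.

We take $R_0$ dyadic and small, depending on $L_*$ and all the data. Then \eqref{res} holds for $-4L_*^2\le t\le0$, with $|b|\le1$ and $(1+D)|\tilde f'|\le L_*^{-2}$ on $[0,K_0]$. Moreover, the following standard facts hold for lengths up to $4L_*$ and times up to $4(1+D)L_*^2$. Their constants are structural, and independent of $x_0,t_0,R,L_*$. All linear problems carry Neumann conditions.
\begin{itemize}
\item[(P1)] The Green function of $\partial_t-\nabla\cdot(d(v)\nabla)$ has two-sided Gaussian bounds. Bounded solutions satisfy the De Giorgi--Nash H\"older estimate up to the lateral boundary. The same holds for the adjoint operator. See \cite{Ar,LSU}; at the boundary one flattens and reflects.
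\item[(P2)] The heat kernel $\mathcal K(t,y,y')$ has two-sided Gaussian bounds, and $\sqrt t\,|\nabla\mathcal K|+t|\Delta\mathcal K|$ has a Gaussian upper bound. The local gradient estimate for the heat equation holds up to the boundary. See \cite{Da,LSU} and \cite[Section 2.1]{SWY}.
\item[(P3)] The Gagliardo--Nirenberg and trace inequalities hold. There are cutoff functions at each scale $r$ with $\partial_\nu\zeta=0$ and $|\nabla^j\zeta|\le Cr^{-j}$ for $j=1,2$. All cutoffs below are of this kind. See \cite[Lemma 2.1]{SWY}.
\end{itemize}

\subsection{Estimates for the prey}
For $0<\kappa<1$, call a scale $r$ \emph{$\kappa$-late} for $z=(y,s)$ if
\[
\mu\big(B_r(y)\times(s-r^2,s-\kappa r^2)\big)>\kappa r^n .
\]
This notion does not depend on the choice of the dyadic number $R$.

\begin{lemma}\label{prey}
Let $r\le L_*$ and $z=(y,s)$ with $-L_*^2\le s\le0$. The following hold with structural constants $C$.
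\begin{itemize}
\item[(i)] $\sigma(B_r(y)\times I)\le Cr^{n-2}(|I|+r^2/D)$ for all time intervals $I$. In particular, $\sigma(Z_r(z))\le Cr^n$.
\item[(ii)] Let $W$ solve $D^{-1}W_t-\Delta W=\mu1_{Z_r(z)}$ and vanish for $t\le s-r^2$. We call $W$ the potential of $Z_r(z)$. Then
\[
0\le W\le C,\qquad\iint|\nabla W|^2\le C\mu(Z_r(z)),\qquad|\nabla(v+W)|\le C/r\ \text{ in }Z_{r/2}(z).
\]
\item[(iii)] At most $N$ scales $r\le L_*$ are $\kappa$-late for $z$, where $N$ depends only on $\kappa$, $D$ and the structural data.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), test the second equation of \eqref{res} with $(v+1)\zeta^2$, where $\zeta$ is a cutoff for $B_r(y)$.

Since $0\le v\le K_0$ and $D|\tilde f|\le K_0L_*^{-2}$, Duhamel's formula gives
\begin{equation}\label{kato}
\int_{t-\tau}^t\!\int_\Omega D\,\mathcal K(D(t-t'),y,y')\,\mu(y',t')\,dy'dt'\le3K_0\qquad(\tau\le2L_*^2).
\end{equation}
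Together with the maximum principle, this bounds $W$. Testing its equation with $W$ gives the integral estimate. The bounded function $h=v+W$ solves $D^{-1}h_t-\Delta h=\tilde f$ in $Z_r(z)$. We apply the gradient estimate on backward cylinders of radius $r/2$ and duration $r^2/(4\max\{1,D\})$. This proves (ii).

For (iii), use \eqref{kato} at $z$. On the set defining lateness at scale $r$, the kernel is at least $c(\kappa,D)r^{-n}$. Each point lies in at most $C(\kappa)$ of these sets.
\end{proof}

\section{An estimate for the predation term}
In this section $\alpha=0$. We assume that, for every rescaling, every $y$ and every $r\le4$,
\begin{equation}\label{flat}
\mu(B_r(y)\times I)\le Ar^{n-2}|I|\qquad\text{whenever }|I|\ge\kappa r^2 .
\end{equation}
By Lemma \ref{prey}(i), this holds with a structural $A$ as soon as $D\ge1/\kappa$.

For a scale $r$, let $\cQ_r$ be the dyadic partition of $\Omega\times(-\infty,0)$ into parabolic cubes of side $r$ and duration $r^2$. For $Q\in\cQ_r$ put $w(Q)=r^{-n-2}\mu(Q)^2$, and define
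\[
S_\ell=\sum_{Q\in\cQ_\ell,\ Q\cap Z_4\ne\emptyset}w(Q).
\]

\begin{proposition}\label{main}
Let $0<\eps<1$ and $A\ge1$. There is $\kappa>0$, depending only on $\eps$, $A$ and the structural data, such that \eqref{flat} implies
\begin{equation}\label{Sl}
S_\ell\le Cm\,\ell^{-2\eps}\qquad\text{for all scales }\ell\le1.
\end{equation}
Here $C$ may also depend on $D$.
\end{proposition}

Let $G_T\phi$ be the solution $Y$ of $-Y_t-\nabla\cdot(d(v)\nabla Y)=\phi$ with $Y(T)=0$, and put $G=G_0$. The function $G\sigma$ has no obvious pointwise bound. The next lemma bounds its local part on average with respect to $\mu$.

\begin{lemma}\label{avg}
For $\rho\le1$ and $z\in Z_6$ we have, with a structural $C$,
\[
\iint_{Z_{2\rho}(z)}\mu\;G(\sigma1_{Z_{4\rho}(z)})\le C\mu(Z_{8\rho}(z)).
\]
\end{lemma}
\begin{proof}
Let $W$ be the potential of $Z_{8\rho}(z)$, and put $\phi=\mu1_{Z_{8\rho}(z)}+|\nabla W|^2$ and $Y=G\phi$. By Lemma \ref{prey}(ii), $\iint\phi\le C\mu(Z_{8\rho}(z))$, and $\sigma\le2\phi+C\rho^{-2}$ on $Z_{4\rho}(z)$. Since $G(\rho^{-2}1_{Z_{4\rho}(z)})\le32$, it suffices to show that $\iint\phi Y\le C\iint\phi$.

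The function $\Psi=(1+\sup W)W-W^2/2$ satisfies
\[
D^{-1}\Psi_t-\Delta\Psi\ge\phi,\qquad0\le\Psi\le C,\qquad|\nabla\Psi|^2\le C\phi .
\]
Multiplying by $Y$ and using the equation for $Y$, we get
\[
\iint\phi Y\le\iint\Big(1-\frac{d(v)}D\Big)\nabla Y\cdot\nabla\Psi+\frac1D\iint\phi\Psi .
\]
Since $\iint d(v)|\nabla Y|^2\le\iint\phi Y$, Young's inequality finishes the proof.
\end{proof}

Put $a_r(z)=r^{-n}\sigma(Z_r(z))$, so that $a_r\le C$. Given $0<\eta<1$, call a scale $r$ \emph{heavy} for $z=(y,s)$ if
\[
\mu\big(B_r(y)\times(s+\eta r^2,s+r^2)\big)>\eta r^n .
\]

\begin{lemma}[Dispersal]\label{disp}
Let $\rho\le r\le1$ be scales and let $\cF\subset\cQ_\rho$. Suppose that each $Q\in\cF$ comes with a point $z\in Z_6$ such that
\begin{equation}\label{dbl}
Q\subset Z_{2\rho}(z),\qquad\mu(Z_{8\rho}(z))\le\Lambda\mu(Q),
\end{equation}
and such that $\sum_{\rho\le r'\le r}a_{r'}(z)\le H$, the sum being over scales.
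\begin{itemize}
\item[(i)] If $r=1$, then $\sum_\cF w(Q)\le Ce^{c_0H}m$.
\item[(ii)] If the points $z$ lie in one cube of $\cQ_r$ and $r$ is heavy for each of them, then $\sum_\cF w(Q)\le Ce^{c_0H}r^{n-2}$.
\end{itemize}
Here $c_0$ is structural, and $C$ depends only on $\eta$, $\Lambda$ and the structural data.
\end{lemma}
\begin{proof}
Let $T\le0$, let $0\le g\le1$ be a function on $\Omega$, and put
\[
q=\frac{1+\mu}2+\frac{\chi(v)^2|\nabla v|^2}{4d(v)} .
\]
Let $\Theta$ solve $-\Theta_t=\nabla\cdot(d(v)\nabla\Theta)-q\Theta$ with $\Theta(T)=g$. Let $\psi$ solve the same problem without $q$. Then
\[
\frac d{dt}\int u\Theta^2=\int u\big((2q+b)\Theta^2+2d|\nabla\Theta|^2+2\chi\Theta\nabla v\cdot\nabla\Theta\big)\ge\int u\mu\Theta^2 .
\]
Since $\mu\le Cu$, it follows that
\begin{equation}\label{leak}
\iint_{t<T}\mu^2\Theta^2\le C\int u(T)g^2 .
\end{equation}
The map $(\xi_1,\xi_2)\mapsto\xi_1e^{-\xi_2/\xi_1}$ is convex for $\xi_1>0$. Therefore $\psi\exp(-G_T(q\psi)/\psi)$ is a subsolution of the equation for $\Theta$. (Add a small constant to $g$ and let it tend to zero.) Hence
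\begin{equation}\label{jen}
\Theta\ge\psi\exp\big(-G_T(q\psi)/\psi\big).
\end{equation}

In case (i), take $T=0$ and $g=1_{B_{16}}$. The right side of \eqref{leak} is at most $Cm$. On $Z_8$, which contains all the cubes, $c\le\psi\le1$ with a structural $c$.

In case (ii), suppose first that $\rho^2>\eta r^2/32$. Then $\cF$ has at most $C$ members, and the claim follows from Lemma \ref{prey}(i). Otherwise we split $\cF$ into at most $C$ subfamilies, and may assume that the times of the points $z$ differ by at most $\eta r^2/8$. Fix one such point $(y,s)$. All the cubes lie in $B_{3r}(y)\times(s-\eta r^2/4,s+\eta r^2/4)$.

Let $I=(s+\eta r^2/2,\min\{0,s+r^2\})$. Test the equation for $v$ with a cutoff in $B_{2r}(y)\times I$ that equals $1$ on the set defining heaviness. The term at the final time has a good sign, so
\[
\eta r^n\le Cr^{-2}\iint_{B_{2r}(y)\times I}v .
\]
Thus $\int_{B_{2r}(y)}v(T)\ge cr^n$ for a set of times $T\in I$ of measure at least $cr^2$. By Lemma \ref{prey}(i), one of these times also satisfies $\int_{B_{2r}(y)}\mu(T)\le Cr^{n-2}$. Take this $T$ and $g=(v(T)/K_0)^k1_{B_{2r}(y)}$. By (H2), the right side of \eqref{leak} is at most $Cr^{n-2}$. By (P1), $\psi\ge c$ on the cubes, and for some $\beta>0$
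\[
|\psi(z')-\psi(z'')|\le C(\operatorname{dist}(z',z'')/r)^\beta
\]
whenever $z'$ lies in a cube. The distance is the parabolic one. The Green function is at most $C\operatorname{dist}^{-n}$, and has Gaussian decay beyond distance $r$. Summing over dyadic annuli about $z'$ and using $a_{r'}\le C$, we obtain $G_T(q\psi)\le\psi\,G_Tq+C$ on the cubes.

In both cases, \eqref{jen} now gives $\Theta\ge c\exp(-c_1G_Tq)$ on the cubes, with a structural $c_1$. Decomposing into dyadic annuli about $z$, we get
\[
G_Tq\le c_2\big(1+H+G(\sigma1_{Z_{4\rho}(z)})\big)\qquad\text{on }Q,
\]
with a structural $c_2$. By Lemma \ref{avg} and \eqref{dbl}, the $\mu$-average of the last term over $Q$ is at most $C\Lambda$. Jensen's inequality yields $\iint_Q\mu\Theta\ge ce^{-c_1c_2H}\mu(Q)$. By the Cauchy--Schwarz inequality,
\[
\iint_Q\mu^2\Theta^2\ge ce^{-2c_1c_2H}w(Q).
\]
We sum over $Q$ and apply \eqref{leak}.
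\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We choose $\eta$ first, then an integer $J$, and finally
\[
\kappa=\eta\,2^{-(n+2)(J+2)}.
\]
``Late'' means $\kappa$-late, and $N$ is given by Lemma \ref{prey}(iii). In Steps 1--3, the constants $C$ depend only on $\eps$, $A$ and the structural data. In particular they do not depend on $J$, $\kappa$ or $N$.

\emph{Step 1: choice of $\eta$.}
If $r\le1$ is neither heavy nor late for $z$, then \eqref{flat} gives
\[
\mu(Z_r(z))\le(\eta+\kappa+2A\eta)r^n\le4A\eta r^n .
\]
For a scale $L\ge2$, Lemma \ref{prey}(ii) then gives $a_{r/L}(z)\le c_3(L^{-2}+L^nA\eta)$ with a structural $c_3$. Choose $L$, and then $\eta$, so that the right side is at most $\eps\ln2/c_0$. Suppose that no scale strictly between $\rho$ and $r$ is heavy for $z$, and that at most $i$ scales in $[\rho,r]$ are late. Then
\begin{equation}\label{quiet}
\exp\Big(c_0\sum_{\rho\le r'\le r}a_{r'}(z)\Big)\le C^{i+1}(r/\rho)^\eps .
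\end{equation}

\emph{Step 2: crossing a gap between heavy scales.}
Fix $\ell$. In each $Q\in\cQ_\ell$ meeting $Z_5$, choose a point $z_Q$. Call it a \emph{base point} if $\mu(Z_{8\ell}(z_Q))\le\Lambda_0\mu(Q)$, where $\Lambda_0=\Lambda_0(n)$ is fixed in Step 4. Let $\omega$ be the measure that gives mass $w(Q)$ to each base point $z_Q$.

For a base point $z$, let $\cH(z)$ consist of $\ell$ and the heavy scales in $(\ell,1]$. Let $\lambda(z,r)$ be the number of late scales in $[\ell,4r]$. We shall find constants $1\le M_0\le\dots\le M_N$, independent of $\ell$, such that
\begin{equation}\label{ind}
\omega\{z\in P:\ r\in\cH(z),\ \lambda(z,r)\le j\}\le M_j(r/\ell)^{2\eps}r^{n-2}
\end{equation}
for all $\ell<r\le1$, $P\in\cQ_r$ and $0\le j\le N$.

Let $\rho\le r_1\le1$, and assume that $\rho=\ell$ or that \eqref{ind} holds at scale $\rho$. Let $E$ be a set of base points $z$ such that
\begin{itemize}
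\item $\rho\in\cH(z)$ and $\lambda(z,\rho)\le j$;
\item $\cH(z)$ has no element strictly between $\rho$ and $r_1$;
\item at most $i$ scales in $[\rho,r_1]$ are late for $z$.
\end{itemize}
We claim that
\begin{equation}\label{gap}
\omega(E)\le C^{i+1}M_j(\rho/\ell)^{2\eps}(r_1/\rho)^\eps X .
\end{equation}
Here one may take $X=m$ if $r_1=1$. One may take $X=r_1^{n-2}$ if $E$ lies in one cube of $\cQ_{r_1}$ and $r_1$ is heavy for all its points.

If $\rho=\ell$, apply Lemma \ref{disp} and \eqref{quiet} to the cubes of the base points. If $\rho>\ell$, choose one point $z$ of $E$ in each $P\in\cQ_\rho$ that meets $E$. Since $\rho$ is heavy for $z$, some $Q\in\cQ_\rho$ meeting $Z_\rho(z)$ has $\mu(Q)\ge3^{-n-1}\eta\rho^n$. This cube satisfies \eqref{dbl} with $\Lambda=C$, and $\rho^{n-2}\le Cw(Q)$. Each $Q$ arises from boundedly many $P$. So \eqref{ind} gives $\omega(E)\le CM_j(\rho/\ell)^{2\eps}\sum w(Q)$, and Lemma \ref{disp} and \eqref{quiet} again yield \eqref{gap}.

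\emph{Step 3: proof of \eqref{ind}.}
We use induction on $r$. If $r\le2^J\ell$, then $\omega(P)\le C2^{4J}r^{n-2}$, because $w(Q)\le C\ell^{n-2}$.

Let $r>2^J\ell$. For $z$ in the set in \eqref{ind}, let $r_1$ be the least element of $\cH(z)$ with $r_1\ge2^{-J}r$. Let $\rho<2^{-J}r$ be the preceding element. Fix the pair $(\rho,r_1)$, and divide the corresponding points into two sets. The set $E'$ consists of those with no late scale in $(4\rho,4r]$, and $E''$ of the others.

The times of any two points $z=(y,s)$ and $z'=(y',s')$ of $E'$ differ by less than $2r_1^2$. Indeed, suppose $s'\ge s+2r_1^2$. Then the set that makes $r_1$ heavy for $z$ lies in $B_{4r}(y')\times(s'-16r^2,s'-r_1^2)$. Since $16\kappa r^2\le r_1^2$ and $\kappa(4r)^n\le\eta r_1^n$, the scale $4r$ would be late for $z'$.

Choose one point of $E'$ in each cube of $\cQ_{r_1}$ that meets $E'$. The sets that make $r_1$ heavy for these points have bounded overlap. They all lie in a cylinder of radius $2r$ and duration $3r_1^2\ge\kappa(2r)^2$. By \eqref{flat}, their number is at most
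\[
C\,\frac{Ar^{n-2}r_1^2}{\eta r_1^n}\le C(r/r_1)^{n-2}.
\]
Applying \eqref{gap} with $i=3$ in each of these cubes, we get
\[
\omega(E')\le CM_j(\rho/r)^\eps(r/\ell)^{2\eps}r^{n-2}.
\]

Points of $E''$ satisfy $\lambda(z,\rho)\le j-1$, so $E''$ is empty if $j=0$. The cube $P$ contains at most $2^{(n+2)J}$ cubes of $\cQ_{r_1}$. Applying \eqref{gap} with $i=N$ in each of them, we get
\[
\omega(E'')\le C^{N+1}2^{4J}M_{j-1}(\rho/r)^\eps(r/\ell)^{2\eps}r^{n-2}.
\]
Sum over the $J+1$ values of $r_1$ and over $\rho<2^{-J}r$. The left side of \eqref{ind} is then at most
\[
\big(c_4(J+1)2^{-\eps J}M_j+c_5M_{j-1}\big)(r/\ell)^{2\eps}r^{n-2}\qquad(M_{-1}=0).
\]
Here $c_5$ depends on $J$ and $N$, but $c_4$ does not. Choose $J$ with $c_4(J+1)2^{-\eps J}\le1/2$. This fixes $\kappa$ in terms of $\eps$, $A$ and the structural data. The induction closes with $M_j=M^{j+1}$ for $M$ large.

\emph{Step 4: conclusion.}
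Constants may now depend on $N$. Sort the base points by $\rho=\max\cH(z)$, and apply \eqref{gap} with $r_1=1$ and $i=j=N$. The total mass of $\omega$ is at most
\[
Cm\sum_{\rho\le1}(\rho/\ell)^{2\eps}\rho^{-\eps}\le Cm\ell^{-2\eps}.
\]
Let $S(\varrho)$ be the sum of $w(Q)$ over the cubes of $\cQ_\ell$ meeting $Z_\varrho$. If $z_Q$ is not a base point, then $w(Q)\le C(n)\Lambda_0^{-2}\sum w(Q')$, summed over the cubes $Q'$ meeting $Z_{8\ell}(z_Q)$. For $\Lambda_0(n)$ large we obtain
\[
S(\varrho)\le Cm\ell^{-2\eps}+\tfrac12S(\varrho+9\ell)\qquad(4\le\varrho\le5).
\]
Also $S(5)\le C\ell^{-2}\mu(Z_6)\le Cm\ell^{-2}$. Iterating $\lfloor1/(9\ell)\rfloor$ times from $\varrho=4$ proves \eqref{Sl}.
\end{proof}

\section{Boundedness of solutions}
From now on constants may depend on all the data, but not on $x_0,t_0,R,L_*$ or $m$. We fix
\[
p=1-\frac1{8nk},\qquad\eps=\frac{1-p}2 .
\]

\begin{lemma}\label{damp}
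If $\alpha>0$, then $\iint_{Z_5}u^2\le Cm$, and \eqref{Sl} holds.
\end{lemma}
\begin{proof}
Let $W$ be the potential of $Z_{16}$. Then $|\nabla v|\le C+|\nabla W|$ on $Z_8$, and $\iint|\nabla W|^2\le Cm$. Test the equation for $u$ with $\zeta^2$, where $\zeta=1$ on $B_5$ and $\zeta=0$ outside $B_8$. This gives
\[
\alpha D\iint_{Z_8}u^2\zeta^2\le Cm+C\iint_{Z_8}u\zeta|\nabla W|,
\]
and Young's inequality proves the first claim. The second follows from $w(Q)\le\iint_Q\mu^2$.
\end{proof}

\begin{lemma}[Estimate of the taxis flux]\label{flux}
Assume \eqref{Sl}. There is $\beta\in(0,1)$ such that
\begin{align}
\iint_{Z_1}u(v+|\nabla v|)&\le Cm(1+m)^{-\beta},\label{f1}\\
\iint_Eu(1+|\nabla v|)&\le Cm(1+m)|E|^\beta\qquad\text{for all measurable }E\subset Z_1.\label{f2}
\end{align}
\end{lemma}
\begin{proof}
Let $W$ be the potential of $Z_4$, and put $\delta_\ell(z)=\ell^{-n}\mu(Z_\ell(z)\cap Z_4)\le C$. By (P2), $|\nabla W|\le C\sum_{\ell\le8}\ell^{-1}\delta_\ell$ on $Z_2$. For $\ell\le1$ we have $\iint\delta_\ell^2\le C\ell^4S_\ell$, and for $\ell>1$ we have $\delta_\ell^2\le Cm$. Since $4-(2+2p)=4\eps$,
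\begin{equation}\label{gW}
\iint_{Z_2}|\nabla W|^{2+2p}\le C\Big(\sum_{\ell\le8}(m\ell^{2\eps})^{1/(2+2p)}\Big)^{2+2p}\le Cm .
\end{equation}

Let $\varphi(v)=1+K_0+K_0^{3/2}-v-v^{3/2}$. On $(0,K_0]$ we have $\varphi\ge1$, $-C\le\varphi'\le-1$ and $\varphi''=-\frac34v^{-1/2}$. Let $\zeta=1$ on $B_1$ and $\zeta=0$ outside $B_2$. In the time derivative of $\int u^p\varphi(v)\zeta^2$, the terms with no derivative on $\zeta$, apart from those with $b$, $\tilde f$ and $\alpha$, have the integrand $\zeta^2$ times
\begin{multline*}
p(1-p)d\varphi u^{p-2}|\nabla u|^2-p\big((1-p)\chi\varphi+(d+D)\varphi'\big)u^{p-1}\nabla u\cdot\nabla v\\
+(p\chi\varphi'-D\varphi'')u^p|\nabla v|^2-D\varphi'u^p\mu .
\end{multline*}
Young's inequality therefore gives
\begin{multline*}
\frac d{dt}\int u^p\varphi\zeta^2\ge c\int\big(|\nabla u^{p/2}|^2+v^{-1/2}u^p|\nabla v|^2+u^p\mu\big)\zeta^2\\
-C\int u^p|\nabla v|^2\zeta^2-C\int_{B_2}(u^p+\alpha u^{1+p}).
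\end{multline*}
For a small fixed $\delta>0$, the term $Cu^p|\nabla v|^2$ is absorbed on $\{v\le\delta\}$ by the term containing $v^{-1/2}$. On $\{v>\delta\}$ we have $u\le C\mu$. Since $|\nabla v|\le C+|\nabla W|$ on $Z_2$, there
\[
Cu^p|\nabla v|^2\le\tfrac c2u^p\mu+Cu^p+C|\nabla W|^{2+2p}.
\]
Integrate over $(-4,0)$, using \eqref{gW}, Lemma \ref{damp} and $\int_{B_2}u^p\le Cm^p$. We obtain
\[
\iint_{Z_2}\big(|\nabla u^{p/2}|^2+v^{-1/2}u^p|\nabla v|^2\big)\zeta^2\le Cm^p(1+m)^{1-p}.
\]
Put $\bar u=u/m$ and $s=p+2/n>2-p$. The Gagliardo--Nirenberg inequality for $u^{p/2}\zeta$ yields
\begin{equation}\label{hi}
\iint_{Z_1}\big(\bar u^s+v^{-1/2}\bar u^p|\nabla v|^2\big)\le C(1+m)^{1-p}.
\end{equation}
Hence, for $E\subset Z_1$,
\[
\iint_E\bar u|\nabla v|\le C(1+m)^{(1-p)/2}\Big(\iint_Ev^{1/2}\bar u^{2-p}\Big)^{1/2}.
\]
With \eqref{hi} and H\"older's inequality, this proves \eqref{f2}.

For \eqref{f1}, note that (H2) and Lemma \ref{prey}(i) give $\iint_{Z_1}\bar uv^k\le C(1+m)^{-1}$. Also $\iint_{Z_1}\bar u\le1$. Define $\vartheta\in[\frac12,1)$ by $2-p=(1-\vartheta)s+\vartheta$. H\"older's inequality gives
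\[
\iint_{Z_1}v^{1/2}\bar u^{2-p}\le\Big(\iint_{Z_1}\bar u^s\Big)^{1-\vartheta}\Big(\iint_{Z_1}\bar uv^{1/(2\vartheta)}\Big)^\vartheta\le C(1+m)^{1-p-1/(2k)} .
\]
Thus $\iint_{Z_1}\bar u|\nabla v|\le C(1+m)^{-1/(8k)}$. Finally, $\iint_{Z_1}\bar uv\le C(1+m)^{-1/k}$.
\end{proof}

For fixed $(x_0,t_0)$, define in the original variables
\[
\cM(R)=D^{-1}R^{2-n}\sup_{t_0-256R^2\le t\le t_0}\int_\Omega u(x,t)\Big(1+\frac{|x-x_0|}R\Big)^{-n-1}dx .
\]
Clearly $\cM(\tau R)\le\tau^{2-n}\cM(R)$ for $\tau\le1$.

\begin{lemma}[Decay of the local mass]\label{decay}
Assume that \eqref{f1} holds for every rescaling and all admissible $m\ge1$. There are a scale $\tau<1$ and a constant $\cM_0$ such that
\begin{equation}\label{dec}
\cM(\tau R)\le\tau^{3/2}\cM(R)
\end{equation}
whenever $\cM(R)\ge\cM_0$.

Assume that \eqref{f1} and \eqref{f2} hold for every rescaling and all admissible $m$. Then there are a scale $L$ and $\kappa'>0$ such that \eqref{dec} also holds whenever, in the rescaled variables, $L$ is not $\kappa'$-late for $(0,0)$.
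\end{lemma}
\begin{proof}
Write $\cM=\cM(R)$ and use the rescaled variables. Let $\tau\le1/32$, $\bar v\in[0,K_0]$, $y_1\in B_1$ and $-256\tau^2\le t_1\le0$. Put $\psi(y,t)=\mathcal K(\tau^2+d(\bar v)(t_1-t),y,y_1)$. Then
\[
\frac d{dt}\int u\psi\le\int u\big((d(v)-d(\bar v))\Delta\psi+(\chi+d')(v)\nabla v\cdot\nabla\psi+\psi\big).
\]
Integrating over $(-1,t_1)$ and using (P2), we get
\[
\tau^{-n}\int_{B_\tau(y_1)}u(t_1)\le C(\cM+C_\tau\mathcal E),\qquad
\mathcal E:=\int_{-1}^0\!\int u\big(|v-\bar v|+|\nabla v|\big)e^{-|y|^2/C}.
\]
Cover $B_1$ by balls of radius $\tau$. Outside $B_1$, use $(1+|y|/\tau)^{-n-1}\le C\tau^{n+1}(1+|y|)^{-n-1}$. This gives
\[
\cM(\tau R)\le c_6\tau^2(\cM+C_\tau\mathcal E),
\]
with $c_6$ independent of $\tau$. Fix $\tau$ with $2c_6\tau^{1/2}\le1$. It remains to choose $\bar v$ so that $C_\tau\mathcal E\le\cM$.

Cover $\Omega\times(-1,0)$ by unit cylinders. For the one centered at $y$, we may take $m=C\cM(1+|y|)^{n+1}$. If $\cM\ge1$, take $\bar v=0$. Then \eqref{f1} gives $\mathcal E\le C\cM^{1-\beta}$, which proves the first assertion.

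Now let $\cM\le\cM_0$. By \eqref{f1}, there is $L_1$ such that the part of $\mathcal E$ outside $B_{L_1}$ is at most $\cM/(2C_\tau)$, for every $\bar v$. By \eqref{f2}, the remaining part is at most $C\cM(\xi+|E_\xi|^\beta)$ for every $\xi>0$, where
\[
E_\xi=\{|v-\bar v|+|\nabla v|>\xi\}\cap(B_{L_1}\times(-1,0)).
\]
So it suffices to make $|v-\bar v|+|\nabla v|$ small in $L^1(B_{L_1}\times(-1,0))$.

Let $L$ be a large scale, and take $L_*=\max\{L,64\}$. This is legitimate because no constant so far depends on $L_*$. Let $W$ be the potential of $Z_L$, and put $h=v+W$. Then $|\nabla h|\le C/L$ on $Z_{L/2}$. Testing the equation for $h$ with a unit cutoff gives $|\frac d{dt}\int h\zeta|\le C/L$. Hence $|h-\bar h|\le C/L$ on $B_{L_1}\times(-1,0)$ for some constant $\bar h\ge0$. Take $\bar v=\min\{\bar h,K_0\}$, and fix $L$ large.

It remains to make $W$ small. We have $\int W(\cdot,t)\le D\mu(Z_L)$ and $\iint|\nabla W|^2\le C\mu(Z_L)$. If $L$ is not $\kappa'$-late for $(0,0)$ and $\kappa'L^2\le1$, then
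\[
\mu(Z_L)\le\kappa'L^n+C\kappa'L^{n+3}\cM_0 .
\]
We choose $\kappa'$ small.
\end{proof}

\begin{lemma}\label{end}
If \eqref{Sl} holds for every rescaling, then $T_{\max}=\infty$ and \eqref{bd} holds.
\end{lemma}
\begin{proof}
We work in the original variables, and constants may now depend on $R_0$. By Lemma \ref{loc}, $\cM(R_0)\le C$. By Lemmas \ref{flux}, \ref{decay} and \ref{prey}(iii), inequality \eqref{dec} holds at $R=\tau^jR_0$ for all but boundedly many $j$. Therefore $\cM(\tau^jR_0)\le C\tau^{3j/2}$, uniformly in $(x_0,t_0)$. Hence
\[
\int_{B_r(x_0)}u(\cdot,t_0)\le Cr^{n-1/2}\qquad(x_0\in\bar\Omega,\ t_*\le t_0<T_{\max},\ r>0).
\]
By the gradient bound for the heat kernel, $\|\nabla e^{sD\Delta}(uF(v))\|_{L^\infty}\le Cs^{-3/4}$ for $0<s\le1$. Duhamel's formula then bounds $\|\nabla v\|_{L^\infty}$ on $[t_*,T_{\max})$. The equation for $u$ is now uniformly parabolic, with bounded drift, a source at most $Cu$, and bounded mass. The Moser--Alikakos iteration \cite{Al} bounds $u$, and Lemma \ref{loc} finishes the proof.
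\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\alpha>0$, use Lemmas \ref{damp} and \ref{end}. Let $\alpha=0$ and $D\ge1$. Let $C$ be the constant of Lemma \ref{prey}(i), and take $A=\max\{1,2C\}$. Let $\kappa$ be given by Proposition \ref{main}. Both $A$ and $\kappa$ depend only on $\Omega,K_0,d,\chi,F$. If $D\ge D_0:=1/\kappa$, then \eqref{flat} holds, and hence so does \eqref{Sl}. Lemma \ref{end} applies.
\end{proof}

\begin{proposition}\label{crit}
Let $D>0$ be arbitrary. Suppose that, in the original variables, $\int_{B_r(x)}uF(v)\le Cr^{n-2}$ for all $x\in\bar\Omega$, all small $r$ and all $t\in[t_*/2,T_{\max})$. Then $T_{\max}=\infty$ and \eqref{bd} holds.
\end{proposition}
\begin{proof}
For $\alpha>0$, use Lemmas \ref{damp} and \ref{end}. For $\alpha=0$, condition \eqref{flat} holds with a single $A$ and every $\kappa$. So Proposition \ref{main} and Lemma \ref{end} apply.
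\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Case (b) follows from Lemmas \ref{damp} and \ref{end}. In the other cases we may assume $\alpha=0$, and we verify the hypothesis of Proposition \ref{crit}. In case (a) it follows from the mass bound.

\emph{Case (c).} We use the original variables. Let $\delta=\theta/\max_{[0,K_0]}d$ and $\mathcal A=-\Delta+\delta$. As in \cite{JW},
\[
(u+\gamma v)_t+\mathcal A(d(v)u+D\gamma v)=(\delta d(v)-\theta)u+\gamma f(v)+\delta D\gamma v\le C .
\]
Since $\mathcal A^{-1}$ preserves order, $U=\mathcal A^{-1}(u+\gamma v)\ge0$ satisfies $U_t+c\mathcal AU\le C$, with $c=\min\{D,\min_{[0,K_0]}d\}$. By the maximum principle, $U$ is bounded. For a cutoff $\zeta$ at scale $r$ we get $\int u\zeta\le\int U\mathcal A\zeta\le Cr^{n-2}$.

\emph{Case (d).} We use the rescaled variables and prove \eqref{f1} for $m\ge1$. Here $cv\le F(v)\le Cv$ and $F'\ge c$. Put $e=|\nabla v|^2/(2F(v))$ and $\varrho=\int_1^vds/F(s)$. Testing the equation for $v$ with $(1+\ln v)$ times a squared cutoff gives $\iint_{Z_2}e\le Cm$. A direct computation, as in \cite{Win}, gives
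\begin{multline*}
D^{-1}e_t-\Delta e+F|\nabla^2\varrho|^2+\nabla u\cdot\nabla v+\frac{F'}{2F}u|\nabla v|^2\\
=\frac{F''}{2F^2}|\nabla v|^4+\Big(2\tilde f'-\frac{\tilde fF'}F\Big)e\le Ce .
\end{multline*}
Let $\zeta$ be a space-time cutoff that equals $1$ on $Z_1$ and vanishes outside $Z_2$. Since $\nabla F=F'F\nabla\varrho$, integration by parts and Young's inequality give
\[
\int F|\nabla\varrho|^4\zeta^4\le C\int F|\nabla^2\varrho|^2\zeta^4+C\int e\zeta^2 .
\]
On the boundary, $\partial_\nu e\le Ce$ by \cite[Lemma 4.2]{MS}. Also $|\nabla e|\le CF(|\nabla\varrho||\nabla^2\varrho|+|\nabla\varrho|^3)$. The $W^{1,1}$ trace inequality therefore gives
\[
\int_{\partial\Omega}\zeta^4\partial_\nu e\le\int F|\nabla^2\varrho|^2\zeta^4+C\int e\zeta^2 .
\]
Testing the inequality for $e$ with $\zeta^4$, we obtain
\[
\iint\Big(\nabla u\cdot\nabla v+\frac{F'}{2F}u|\nabla v|^2\Big)\zeta^4\le Cm .
\]
Multiply this by $\chi$, and add the equation for $u$ tested with $\zeta^4\ln u$. The terms $\nabla u\cdot\nabla v$ cancel. Put $\mathcal I=\iint\zeta^4|\nabla u|^2/u$ and $\vartheta=1/(n+4)$. Young's inequality and $u\ln^2u\le C(1+u^{1+\vartheta})$ give
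\[
\mathcal I+\iint\frac{u|\nabla v|^2}{F}\zeta^4\le Cm+C\iint u^{1+\vartheta}\zeta^2 .
\]
The Gagliardo--Nirenberg inequality gives $\iint(u\zeta^4)^{1+2/n}\le Cm^{2/n}(\mathcal I+m)$. By the H\"older and Young inequalities,
\[
C\iint u^{1+\vartheta}\zeta^2\le Cm^{1+\vartheta-n\vartheta/2}(\mathcal I+m)^{n\vartheta/2}\le\mathcal I+Cm^{3/2}.
\]
Since $\mu(Z_1)\le C$, the Cauchy--Schwarz inequality yields $\iint_{Z_1}u(v+|\nabla v|)\le Cm^{3/4}$. This is \eqref{f1} for $m\ge1$.

By the first part of Lemma \ref{decay}, $\cM(\tau^jR_0)$ is bounded uniformly in $j$ and $(x_0,t_0)$. So $\int_{B_r(x_0)}u\le Cr^{n-2}$ for $t\ge t_*$ in the original variables. On $[0,t_*]$ the solution is bounded, and Proposition \ref{crit} applies.
\end{proof}

\section{Applications}
Consider the model without quadratic mortality and with a Holling response:
\begin{equation}\label{RM}
\alpha=0,\qquad F(v)=\frac{v^k}{\lambda+v^k},\qquad f(v)=r_0v\Big(1-\frac vK\Big),\qquad k\ge1,\ \lambda,r_0>0 .
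\end{equation}
The choice $k=1$ is the Rosenzweig--MacArthur model, and $k=2$ is Holling's type III. The theorem of \cite{JW} covers \eqref{RM} only when $n=2$, $k=1$ and $\chi=-d'$. Theorems \ref{T1} and \ref{T2} give the following.

\begin{proposition}
Let (H1) and \eqref{RM} hold. The solution of \eqref{sys} is global and bounded if $n\le2$. For $n\ge3$ it is global and bounded if $D\ge D_0$, or if $\chi=-d'$, or if $k=1$ and $\chi$ is a positive constant. In all cases $u_0$ may be arbitrarily large.
\end{proposition}

\begin{thebibliography}{99}\small
\bibitem{AKL} J. Ahn, K. Kang and J. Lee, Global existence in planar chemotaxis--Navier--Stokes systems with signal consumption, arXiv:2612.19571.
\bibitem{Al} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, Comm. Partial Differential Equations 4 (1979), 827--868.
\bibitem{Am} H. Amann, Dynamic theory of quasilinear parabolic equations II, Differential Integral Equations 3 (1990), 13--75; and III, Math. Z. 202 (1989), 219--250.
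\bibitem{Ar} D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, Bull. Amer. Math. Soc. 73 (1967), 890--896.
\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{FJ} K. Fujie and J. Jiang, Global existence for a kinetic model of pattern formation with density-suppressed motilities, J. Differential Equations 269 (2020), 5338--5378.
\bibitem{JW17} H.-Y. Jin and Z.-A. Wang, Global stability of prey-taxis systems, J. Differential Equations 262 (2017), 1257--1290.
\bibitem{JW} H.-Y. Jin and Z.-A. Wang, Global dynamics and spatio-temporal patterns of predator-prey systems with density-dependent motion, European J. Appl. Math. 32 (2021), 652--682; arXiv:1907.02312.
\bibitem{KO} P. Kareiva and G. Odell, Swarms of predators exhibit ``preytaxis'' if individual predators use area-restricted search, Amer. Nat. 130 (1987), 233--270.
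\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, AMS, 1968.
\bibitem{LW} J. Lankeit and Y. Wang, Global existence, boundedness and stabilization in a high-dimensional chemotaxis system with consumption, Discrete Contin. Dyn. Syst. 37 (2017), 6099--6121.
\bibitem{LaW} J. Lankeit and M. Winkler, A generalized solution concept for the Keller--Segel system with logarithmic sensitivity: global solvability for large nonradial data, NoDEA 24 (2017), Art. 49.
\bibitem{LiW} G. Li and M. Winkler, Refined regularity analysis for a Keller--Segel-consumption system involving signal-dependent motilities, arXiv:2206.13327.
\bibitem{MS} N. Mizoguchi and Ph. Souplet, Nondegeneracy of blow-up points for the parabolic Keller--Segel system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 851--875.
\bibitem{SWY} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.
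\bibitem{Tao} Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria, J. Math. Anal. Appl. 381 (2011), 521--529.
\bibitem{Win} M. Winkler, Global large-data solutions in a chemotaxis-(Navier--)Stokes system modeling cellular swimming in fluid drops, Comm. Partial Differential Equations 37 (2012), 319--351.
\bibitem{WSW} S. Wu, J. Shi and B. Wu, Global existence of solutions and uniform persistence of a diffusive predator-prey model with prey-taxis, J. Differential Equations 260 (2016), 5847--5874.
\end{thebibliography}
\end{document}
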